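\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\B}{{\mathbb B}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\pp}{\mathbb{P}}

\title[Hyperbolic del Pezzo surfaces]{A short proof of the characterisation of hyperbolic del Pezzo surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kummer, Le Texier and Manzaroli showed that the hyperbolicity of a linearly normal real del Pezzo surface can be read off from its degree, its sectional genus and the topology of its real part. We give a short proof of this theorem which needs no classification of surfaces or of divisors. The centre of projection is obtained by perturbing the span of one point from each spherical component. We then recover the list of del Pezzo surfaces with a finite real-fibered morphism to the projective plane from two inequalities.
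\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This note is about morphisms from real surfaces to the projective plane whose fibers over real points are entirely real. For curves, Ahlfors \cite{Ahl} proved that such a morphism to $\pp^1$ exists precisely when the real points separate the complex ones. In higher dimension these morphisms were studied by Shamovich and Vinnikov \cite{SV} and by Kummer and Shamovich \cite{KSham}.

Unless we say otherwise, varieties, morphisms and linear spaces are defined over $\R$. Surfaces are projective and geometrically irreducible, and they have real points.

\begin{Def}
A morphism $f:X\to\pp^2$ from a smooth surface is \emph{real-fibered} if every point of $X(\C)$ with real image is itself real.
\end{Def}

\begin{Def}
A smooth surface $X\subset\pp^n$ is \emph{hyperbolic} if there is a linear subspace $E\subset\pp^n$ of codimension $3$, disjoint from $X$, such that the projection $\pi_E:X\to\pp^2$ with centre $E$ is real-fibered.
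\end{Def}

The notation $X(\R)\simeq sS^2\sqcup r\R\pp^2$ means that the connected components of $X(\R)$ are $s$ spheres and $r$ real projective planes. Our purpose is to simplify the proof of the following theorem of Kummer, Le Texier and Manzaroli.

\begin{thm}[{\cite[Thm.~1.7]{KLM}}]\label{thm:main}
A smooth nondegenerate del Pezzo surface $X\subset\pp^n$, embedded by a complete linear system, is hyperbolic if and only if for some $s,r\geq0$:
\begin{enumerate}
\item $X(\R)\simeq sS^2\sqcup r\R\pp^2$;
\item $\deg(X)=2s+r$; and
\item $X$ has sectional genus $s+r-1$.
\end{enumerate}
These conditions imply $r\in\{0,1\}$ and $n=s+2$.
\end{thm}

In \cite{KLM}, both implications depend on a table of divisor classes, found by a brute-force search through the classification of real del Pezzo surfaces. Hyperbolicity is then reduced, by means of linking numbers, to that of a hyperplane section. This curve is treated with results on nonspecial divisors and on pencils on $M$-curves, followed by an induction with the interlacing sections of Kummer and Shaw \cite{KShaw}. We know of no other earlier proof.

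Two observations replace all of these steps. First, the sectional genus of a hyperbolic surface is $s+r-1+2h$ for some $h\geq0$, and the ampleness of $-K$ forces $h=0$. Second, a centre of projection can be written down directly: take the span of one general point on each sphere and move it slightly, in a direction prescribed by $s$ signs. Apart from these, the proof uses only textbook results.

The abstract surfaces that occur are also determined in \cite[Thms.~1.2 and~1.6]{KLM}; the case of anticanonical morphisms is due to Hanselka and Kummer \cite[Prop.~12.6]{HK}. We derive this classification from Theorem~\ref{thm:main}, again without a search. Our wording differs from that of \cite{KLM} for a reason explained in Remark~\ref{rem:wording}.

\begin{thm}\label{thm:list}
Let $X$ be a del Pezzo surface with $X(\R)\simeq sS^2\sqcup r\R\pp^2$. Then $X$ has a finite real-fibered morphism $f:X\to\pp^2$ exactly in the following cases:
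\begin{enumerate}
\item $X$ is minimal over $\R$;
\item $X$ is obtained by blowing up one or two real points on a minimal surface other than the quadric sphere $Q^{3,1}$.
\end{enumerate}
It has a hyperbolic embedding exactly when $(1)$ holds or $(2)$ holds with one point. The classes $f^*\cO_{\pp^2}(1)$ that arise are the ample classes $D\in\Pic(X)$ with $D^2=2s+r$ and $D.K=r-4$.
\end{thm}

Section~\ref{sec:pre} states the classical results that we use. The two observations above are proved in Sections~\ref{sec:nec} and~\ref{sec:centre}. In Section~\ref{sec:hyp} we combine them to obtain Theorem~\ref{thm:main}, and then deduce Theorem~\ref{thm:list}.

\section{Preliminaries and notation}\label{sec:pre}
We write $K$ for the canonical class of a smooth surface $X$, and call $X$ a \emph{del Pezzo surface} if $-K$ is ample. In that case $\chi(\cO_X)=1$, and $|-K|$ contains a smooth irreducible complex curve of genus one \cite[Ch.~8]{Dol}. The proof of Theorem~\ref{thm:main} uses Bertini's theorem, adjunction, Riemann--Roch, Kodaira vanishing and the following two facts.

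\begin{itemize}
\item \emph{General position} \cite[Ch.~III, \S1]{ACGH}. Let $X\subset\pp^{s+2}_\C$, $s\geq1$, be an irreducible nondegenerate surface. There is a dense Zariski open set $U$ of $s$-planes such that each $L\in U$ meets $X$ transversally in $\deg(X)\geq s+1$ points, any $s+1$ of which span $L$. (This is the general position theorem applied to a general hyperplane section of $X$.)
\item \emph{Degree modulo two} \cite[\S4]{Mil}. For a smooth map from a closed manifold to a connected manifold of the same dimension, the parity of the number of preimages is the same for all regular values. In particular, this number is even if the map is not surjective.
\end{itemize}

The remaining facts are needed only for Theorem~\ref{thm:list}.

\begin{itemize}
\item Let $X$ be a del Pezzo surface. If $K^2\leq7$, the cone of curves of $X_\C$ is generated by $(-1)$-curves \cite[Thm.~1.4]{Kol}. If $K^2=2$, then $|-K|$ presents $X$ as a double plane $w^2=q$, where $q$ defines a smooth quartic \cite[Ch.~8]{Dol}.
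\item \emph{Reider's theorem} \cite[Thm.~1]{Rei}. Let $A$ be a nef divisor with $A^2\geq10$ on a smooth complex projective surface. If $K+A$ is not very ample, there is an effective divisor $B\neq0$ such that either $A.B\leq1$, or $A.B=2$ and $B^2=0$.
\item \emph{Comessatti's minimal models}, see \cite{Rus} or \cite[Thms.~1.8, 1.9, 2.2, Lem.~3.2]{Kol}. A del Pezzo surface is the blow-up of a del Pezzo surface $X_0$, minimal over $\R$, at $a$ real points and $b$ pairs of conjugate points. Blowing up a real point takes the connected sum of its component with $\R\pp^2$, and blowing up a pair does not change the real part. The minimal del Pezzo surfaces with $X_0(\R)\simeq s_0S^2\sqcup r_0\R\pp^2$ are of the following types, where $K_0$ is the canonical class and $\D_4$, $\D_2$ are conic bundles.
\end{itemize}
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
X_0&\pp^2&Q^{3,1}&\D_4&\D_2&\G_2&\B_1\\\hline
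K_0^2&9&8&4&2&2&1\\\hline
(s_0,r_0)&(0,1)&(1,0)&(2,0)&(3,0)&(4,0)&(4,1)\\\hline
\end{array}
\]

\section{Necessary conditions for del Pezzo surfaces}\label{sec:nec}
We begin with a result of Kummer and Shamovich \cite[Thm.~2.19]{KSham}. To keep the argument self-contained we include a proof. It uses the sum of the squares of the roots, a familiar device for real-rooted polynomials (see for instance \cite{AKLM}).

\begin{lem}\label{lem:cover}
If $X$ is a smooth surface and $f:X\to\pp^2$ is finite and real-fibered, then $f$ is unramified at every real point.
\end{lem}

\begin{proof}
Take holomorphic coordinates $u=(u_1,u_2)$ centred at $p\in X(\R)$ and $v$ centred at $f(p)$, both compatible with conjugation. Restrict $f$ to a finite branched covering between small neighbourhoods, with $p$ the only point over $f(p)$. The trace
\[
T(v)=\sum_{f(u)=v}(u_1^2+u_2^2),
\]
taken with multiplicities, is holomorphic and vanishes at $0$. For real $v$ all the points $u$ are real, so $T(v)\geq0$. Thus $T$ has no linear term, and there is a constant $c$ with $\|u\|^2\leq T(f(u))\leq c\|f(u)\|^2$ for small real $u$. Hence $df_p$ is injective.
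\end{proof}

The next proof follows \cite[Lem.~3.1, Thm.~3.3]{KLM} up to its last line, which is what makes the search for divisor classes unnecessary.

\begin{prop}\label{prop:nec}
Let $X$ be a del Pezzo surface, $f:X\to\pp^2$ a finite real-fibered morphism and $D$ the class of $f^*\cO_{\pp^2}(1)$. Then $X(\R)\simeq sS^2\sqcup r\R\pp^2$ and
\begin{equation}\label{eq:star}
D^2=2s+r,\qquad D.K=r-4.\tag{$*$}
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:cover}, the map $X(\R)\to\R\pp^2$ is a covering with $D^2$ sheets. A connected covering of $\R\pp^2$ is either $S^2$, with two sheets, or $\R\pp^2$, with one. This gives the topology of $X(\R)$ and the first equation.

In both connected coverings the preimage of a line is one circle. So the preimage $C\subset X$ of a general real line, which is smooth and geometrically irreducible by Bertini's theorem, has $s+r$ real components. As $f$ is real-fibered, $C(\C)$ is the double of the preimage of one half of the complex line. This preimage is therefore a connected orientable surface with $s+r$ boundary circles. If $h\geq0$ is its genus, then $C$ has genus $g=2h+s+r-1$, and adjunction yields
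\[
D.K=2g-2-D^2=4h+r-4.
\]
The left side is negative because $-K$ is ample. Hence $h=0$.
\end{proof}

\begin{lem}\label{lem:num}
Let $D$ be a very ample class on a del Pezzo surface $X$ which satisfies \eqref{eq:star}. Then $h^0(X,D)=s+3$ and $r\leq1$.
\end{lem}

\begin{proof}
Since $D-K$ is ample, Kodaira vanishing and Riemann--Roch give $h^0(X,D)=1+\frac12D.(D-K)=s+3$. A smooth curve of genus one in $|-K|$ is embedded by $D$ with degree $-D.K=4-r$, and this degree must be at least $3$.
\end{proof}

\section{Spheres and centres of projection}\label{sec:centre}
In this section we construct the centre of projection. The surface need not be del Pezzo, and nothing is assumed about its sectional genus or its other real components.

\begin{prop}\label{prop:centre}
Let $X\subset\pp^{s+2}$ be a smooth nondegenerate surface of degree at most $2s+1$. If $s$ of the connected components of $X(\R)$ are spheres, then $X$ is hyperbolic.
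\end{prop}

\begin{proof}
For $s=0$ we have $X=\pp^2$ and take $E=\emptyset$. Let $s\geq1$, let $S_1,\ldots,S_s$ be the spheres, and let $U$ be as in the general position theorem. The tuples in $X^s\times\pp^{s+2}$ that span a member of $U$ form a nonempty Zariski open set, which meets the Zariski dense set $S_1\times\cdots\times S_s\times\pp^{s+2}(\R)$. So there is a real $L\in U$ containing a point $p_i\in S_i$ for every $i$. The $p_i$ are linearly independent, and they span a hyperplane of $L$ which contains no other point of $X\cap L$. Choose real linear forms $x,y,\ell$ such that $L=\cV(x,y)$ and this hyperplane is $\cV(x,y,\ell)$.

Being simply connected, each $S_i$ lifts to the unit sphere of $\R^{s+3}$. We fix such lifts and use them to regard real linear forms as functions on $S_i$. The map $(x,y):S_i\to\R^2$ is not surjective, and $0$ is a regular value by transversality. Hence each of the $s$ nonempty sets $S_i\cap L$ has even cardinality. Since $X\cap L$ has at most $2s+1$ points, we get
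\[
S_i\cap L=\{p_i,q_i\},\qquad\text{with }\ell(p_i)=0\text{ and }\ell(q_i)\neq0.
\]
As the $p_i$ are independent, there is a real linear form $m$ with $m(p_i)=-\ell(q_i)$ for all $i$. For small $\varepsilon>0$, the form $z=\ell+\varepsilon m$ vanishes at no point of $X\cap L$ and has opposite signs at $p_i$ and $q_i$. In particular, $E=\cV(x,y,z)$ has codimension $3$ and is disjoint from $X$. Consider the maps
\[
\varphi_i=\frac{(x,y,z)}{\|(x,y,z)\|}:S_i\longrightarrow S^2.
\]
The point $(0,0,1)$ has exactly one preimage, namely the one of $p_i,q_i$ at which $z>0$. It is a regular value, again by transversality. Therefore $\varphi_i$ is surjective.

Now let $[v]\in\pp^2(\R)$ with $v\in S^2$. Each $\varphi_i$ takes both values $v$ and $-v$, so the fiber of $\pi_E=(x:y:z)$ over $[v]$ contains at least $2s$ real points. By B\'ezout's theorem it has at most $2s+1$ points, which leaves no room for a conjugate pair. Thus $\pi_E$ is real-fibered.
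\end{proof}

\begin{rem}
Proposition~\ref{prop:centre} takes the place of \cite[Thm.~5.4]{KLM}, and its proof has several antecedents. The degree of $\varphi_i$ is a linking number of the kind used in \cite[Prop.~2.12]{KShaw} and \cite[Prop.~4.4]{KLM}. Perturbing a base point away is, for pencils on curves, the idea of \cite[Prop.~3.2]{KShaw}. For certain double covers the spheres have interiors in an ambient threefold, and \cite[Prop.~6.3]{KLM} takes $E$ through one interior point of each. The condition $z(p_i)z(q_i)<0$ serves the same purpose and requires no such threefold.
\end{rem}

\section{Hyperbolic del Pezzo surfaces}\label{sec:hyp}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $D$ be the hyperplane class. By adjunction, conditions $(2)$ and $(3)$ together are equivalent to \eqref{eq:star}. If $X$ is hyperbolic, then $(1)$--$(3)$ follow from Proposition~\ref{prop:nec}, because a projection from a centre disjoint from $X$ is finite. Conversely, assume $(1)$--$(3)$. Lemma~\ref{lem:num} gives $n=s+2$ and $r\leq1$. Hence $\deg(X)\leq2s+1$, and $X$ is hyperbolic by Proposition~\ref{prop:centre}.
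\end{proof}

We turn to the classification of abstract surfaces. The first step is to decide when \eqref{eq:star} can be solved.

\begin{lem}\label{lem:exist}
A del Pezzo surface $X$ with $X(\R)\simeq sS^2\sqcup r\R\pp^2$ carries an ample class satisfying \eqref{eq:star} if and only if it is as in $(1)$ or $(2)$ of Theorem~\ref{thm:list}.
\end{lem}

\begin{proof}
Let $\sigma:X\to X_0$ be the blow-up of a minimal surface at $a$ real points and $b$ conjugate pairs. The topology of $X(\R)$ forces $X_0$ to appear in the table of Section~\ref{sec:pre} and the real points to lie on distinct spheres. Thus
\[
s=s_0-a\geq0,\qquad r=r_0+a,\qquad K^2=K_0^2-a-2b\geq1,
\]
and in particular $a\leq2$. If $K^2\geq8$, then $X$ is $\pp^2$ or $Q^{3,1}$, and the hyperplane class satisfies \eqref{eq:star}. Assume from now on that $K^2\leq7$.

Let $D$ be ample and satisfy \eqref{eq:star}. Then $D+K$ is nonnegative on every $(-1)$-curve, so it is nef. Consequently
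\begin{equation}\label{eq:nef}
0\leq(D+K).D=2(s+r-2),\qquad 0\leq(D+K)^2=K^2+2s+3r-8.
\end{equation}
By the first inequality, $X_0$ is neither $\pp^2$ nor $Q^{3,1}$. If $b>0$, then $K_0^2\geq3$, so $X_0=\D_4$ and the second inequality reads $0\leq-2b$. This is absurd, so $b=0$, as required.

Conversely, let $b=0$ and let $X_0$ be $\D_4$, $\D_2$, $\G_2$ or $\B_1$. Take for $N$ the nef class $0$, $F$, $-K_0$ or $-2K_0$ respectively, where $F$ is a fiber of the conic bundle, so that $F^2=0$ and $F.K_0=-2$. The class $D=\sigma^*N-K$ is ample. For $a=0$ the pair $(D^2,D.K)$ equals $(4,-4)$, $(6,-4)$, $(8,-4)$ or $(9,-3)$, in agreement with \eqref{eq:star}. Each real blow-up lowers $D^2$ and $2s+r$ by one, and raises $D.K$ and $r$ by one. So \eqref{eq:star} holds for all $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
By the table, the surfaces in $(1)$ and $(2)$ have $r\leq1$ unless two points are blown up. In that case $X_0=\D_4$ and $(K^2,s,r)=(2,0,2)$. In view of Proposition~\ref{prop:nec} and Lemmas~\ref{lem:num} and~\ref{lem:exist}, it remains to show the following: on such a surface, every ample class $D$ satisfying \eqref{eq:star} comes from a finite real-fibered morphism, and from a hyperbolic embedding if $r\leq1$.

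Suppose that $r\leq1$, so that $s\geq1$ or $X=\pp^2$. The ample class $A=D-K$ has $A^2=8+2s-r+K^2\geq10$. For an effective divisor $B\neq0$ on $X_\C$ we have $A.B=D.B-K.B\geq2$. Equality forces $K.B=-1$, and then $B^2$ is odd by adjunction. By Reider's theorem $D$ is very ample. The embedding by $|D|$ is hyperbolic by Theorem~\ref{thm:main}, and the projection is the desired morphism.

Suppose that $(K^2,s,r)=(2,0,2)$. Both numbers in \eqref{eq:nef} vanish, so $D=-K$ by the Hodge index theorem, and $|D|$ presents $X$ as a double plane $w^2=q$. If $q$ had a real zero, some component of $X(\R)$ would be the double of a surface with boundary and would have even Euler characteristic. But both components are projective planes. So $q$ has no real zero, and it is positive because $X(\R)\neq\emptyset$. The double cover is therefore real-fibered.
\end{proof}

\begin{rem}\label{rem:wording}
Theorems~1.2 and~1.6 of \cite{KLM} are phrased in terms of surfaces of real Picard rank one, conic bundles of real Picard rank two, and their blow-ups at real points. Read literally, this admits three further types of surfaces: the blow-ups of $Q^{3,1}$ at a real point, at a conjugate pair (a conic bundle of rank two), and at both. They have $K^2\leq7$ and connected real part, so by \eqref{eq:nef} they have no finite real-fibered morphism to $\pp^2$. Table~1 of \cite{KLM} excludes them as well, and Theorem~\ref{thm:list} agrees with that table.
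\end{rem}

\end{document}
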